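\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tss}{\mathcal{T}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\autB}{\mathcal{B}}
\newcommand{\veri}{\mathfrak{V}}
\newcommand{\refu}{\mathfrak{R}}
\newcommand{\proph}{\mathfrak{P}}
\newcommand{\game}[2]{\mathcal{G}_{#1,#2}}
\newcommand{\pgame}{\game{\tss^P}{\varphi^{P,\Xi}}}
\newcommand{\ltlN}{\mathop{\bigcirc}}
\newcommand{\ltlG}{\mathop{\square}}
\newcommand{\ltlF}{\mathop{\lozenge}}
\newcommand{\ltlU}{\mathbin{\mathcal{U}}}
\newcommand{\existsu}{\tilde{\exists}}
\newcommand{\forallu}{\tilde{\forall}}
\newcommand{\ap}{\mathit{AP}}
\newcommand{\run}{\mathit{run}}

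\title{A Short Completeness Proof for Prophecy Variables in Hyperproperty Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\forall^*\exists^*$ HyperLTL property can be verified by a game in which one player builds the universally quantified traces step by step and the other answers with the existentially quantified ones.
Beutner and Finkbeiner showed that finitely many $\omega$-regular prophecies about the first player's future make this method complete.
Their proof determinizes the matrix of the property and develops prophecies for safety, B\"uchi, and Rabin conditions in turn.
In this paper, we prove the full theorem with one formula and one inequality.
Each prophecy compares two states of a nondeterministic B\"uchi automaton by their distance to acceptance, and the second player always moves to a closest state.
The only external result we use is the translation of LTL into B\"uchi automata.
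The construction is effective, and the prophecies are singly exponential in the property, both in number and in length.
\end{abstract}

\begin{IEEEkeywords}
Hyperproperties, HyperLTL, Prophecy Variables, Completeness, B\"uchi Automata
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Many security requirements constrain several executions of a system at once.
Such hyperproperties \cite{CS08} can be written in HyperLTL \cite{CFKMRS14}, where an LTL formula, the \emph{matrix}, is preceded by quantifiers over traces.
For a secret input $h$ and a public output $o$, generalized non-interference \cite{McC88} takes the form
\begin{align*}
  \forall \pi. \forall \pi'. \exists \pi''.\ \ltlG (o_\pi \leftrightarrow o_{\pi''}) \land \ltlG (h_{\pi'} \leftrightarrow h_{\pi''}).
\end{align*}
It asks that every observation can be explained by every sequence of secrets.
The quantifier alternation makes formulas of this kind hard to check: the standard algorithm handles it by complementing an automaton that contains the system \cite{FRS15}.

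\subsection{Strategy-based Verification}

Coenen et al.~\cite{CFST19} instead let two players construct the traces in lockstep.
If the $\exists$-player can enforce the matrix, the property holds.
The converse fails, since the right move may depend on what the $\forall$-player does later.
A \emph{prophecy} is a statement about this future whose truth value the $\forall$-player has to announce in every round.
Beutner and Finkbeiner \cite{BF22} proved that prophecies close the gap:

\begin{center}
\parbox{0.9\columnwidth}{\itshape
Whenever a finite-state system satisfies a $\forall^*\exists^*$ HyperLTL property, some finite set of $\omega$-regular prophecies lets the $\exists$-player win.}
\end{center}

\subsection{Prophecies by Comparison}

We give a short proof of this theorem.
From \cite{BF22} we keep the idea of heading for an accepting state as early as possible.
Two changes remove most of the remaining work.

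First, we do not determinize the matrix.
The automaton behind the prophecies lives only in the memory of the $\exists$-player, who can resolve its nondeterminism together with that of the system.
B\"uchi acceptance then covers every matrix.

Second, our prophecies do not assert that a move is winning and optimal.
They only say which of two states is closer to acceptance.
Among finitely many options there is always a closest one, so the existence of a recommended move needs no proof.
A single inequality shows that this move both keeps a win possible and makes progress towards it.

\subsection{Structure}

Section~\ref{sec:overview} illustrates the construction, and Section~\ref{sec:related} reviews earlier work.
Sections~\ref{sec:prelim} and~\ref{sec:game} contain the definitions.
The theorem is stated in Section~\ref{sec:comp} and proved in Section~\ref{sec:proof}.
Section~\ref{sec:discussion} compares the proof with the existing ones.

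\section{Overview}\label{sec:overview}

\subsection{Safe Moves and Progress}

We vary an example from \cite{BF22}.
Let the system have two initial states $s_\top$ and $s_\bot$ and all four transitions, where proposition $a$ has value $b$ in $s_b$.
It satisfies
\begin{align*}
  \forall \pi. \exists \pi'.\ \ltlF \ltlG (a_{\pi'} \leftrightarrow \ltlN a_\pi),
\end{align*}
which requires $\pi'$ to predict the next value of $\pi$ from some point on.
Without prophecies, the $\forall$-player wins by contradicting each prediction.
It does not help to be told which moves keep a win possible, because all of them do.

No deterministic B\"uchi automaton recognizes this matrix, so the proof in \cite{BF22} needs its Rabin construction here.
A nondeterministic automaton is easy to give.
It waits in a rejecting state $q_{\mathit{wait}}$ for as long as it likes.
It then moves to accepting states, in which it stores the last prediction and checks it against the next value on $\pi$.

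\subsection{Prophecy Construction}

Consider pairs of a system state (for $\pi'$) and an automaton state.
Given the future of $\pi$, the \emph{distance} of a pair is the earliest time at which an accepting continuation from this pair can be in an accepting state.
The pair $(s_b,q_{\mathit{wait}})$ has distance $1$ if $b$ is the next value on $\pi$, and distance $2$ otherwise.
The statement ``$(s_\top,q_{\mathit{wait}})$ is at least as close as $(s_\bot,q_{\mathit{wait}})$'' is thus equivalent to $\ltlN a_\pi$, which is the information the $\exists$-player lacks.
A player who always picks a closest pair predicts correctly, and also stops waiting.

In general, distances are unbounded and cannot be announced with finitely many bits.
Their order can, and it is all that is needed to find a minimum.

\section{Related Work}\label{sec:related}

\subsubsection{Prophecy Variables}
Prophecies originate in the work of Abadi and Lamport on refinement mappings \cite{AL91}, and Coenen et al.~\cite{CFST19} brought them to HyperLTL.
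The theorem we prove is due to Beutner and Finkbeiner \cite{BF22}.
Their treatment of deterministic B\"uchi automata is the starting point of our proof.
It already uses the time of the first accepting visit as a ranking function and compares two runs by an until formula.

Winter and Zimmermann \cite{WZ25} extend completeness to arbitrary quantifier prefixes by means of games with imperfect information.
Their proof also rests on deterministic automata and proceeds from safety to Rabin conditions.
Kuske et al.~\cite{KWZ26} construct prophecies for matrices given by visibly pushdown B\"uchi automata.
These include nondeterministic B\"uchi automata, so we claim no priority for using prophecies with a nondeterministic matrix.
Their prophecies are visibly pushdown languages, and their construction has to account for the stack.

\subsubsection{Uniformization}
Every synchronous $\omega$-regular relation contains an $\omega$-regular function with the same domain \cite{Sie75,CG99,CL14}.
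Preferring the runs of a B\"uchi automaton that accept early is a classical device in this area.
Ordering states by their behavior on the remaining input is likewise known from the backward deterministic automata of Carton and Michel \cite{CM03}.
As $\omega$-regular functions are computed by transducers with regular lookahead (see \cite[Fact~5.8]{KNPS26}), completeness could also be derived from uniformization.
This would move the difficulty into the cited theorems, and we use none of them.

\section{Preliminaries}\label{sec:prelim}

Let $\ap$ be a finite set of atomic propositions and $\Sigma \coloneqq 2^{\ap}$.
An infinite word $w$ has letters $w(0),w(1),\ldots$ and suffixes $w[i,\infty] \coloneqq w(i)w(i+1)\cdots$.
Words in $\Sigma^\omega$ are called traces.
We identify $m$-tuples of traces with words over $\Sigma^m$.

\subsubsection{Transition Systems}
A transition system $\tss=(S,S_0,\varrho,L)$ has a finite state set $S$, initial states $S_0\subseteq S$, transitions $\varrho\subseteq S\times S$ that give every state a successor, and a labeling $L:S\to\Sigma$.
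A path is an infinite sequence of states that begins in $S_0$ and follows $\varrho$.
Its trace is its sequence of labels.

\subsubsection{B\"uchi Automata}
A nondeterministic B\"uchi automaton (NBA) $(Q,Q_0,\delta,F)$ over an alphabet $\Gamma$ has a finite state set $Q$, sets $Q_0,F\subseteq Q$ of initial and accepting states, and a transition function $\delta:Q\times\Gamma\to 2^Q$.
A \emph{run from $q$ on $w$} is a sequence $r\in Q^\omega$ with $r(0)=q$ and $r(i+1)\in\delta(r(i),w(i))$ for all $i$.
It is accepting if $r(i)\in F$ for infinitely many $i$.
The NBA accepts $w$ if it has an accepting run on $w$ from an initial state.
By adding a rejecting sink, we assume that $Q_0$ and all sets $\delta(q,\sigma)$ are nonempty.

\subsubsection{HyperLTL}
A $\forall^*\exists^*$ HyperLTL property has the form
\begin{align}\label{eq:phi}
  \varphi=\forall\pi_1\ldots\forall\pi_k.\,\exists\pi_{k+1}\ldots\exists\pi_{k+l}.\ \phi .
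\end{align}
The matrix $\phi$ is an LTL formula, built from atoms $a_{\pi_j}$ with $a\in\ap$ by boolean connectives, next ($\ltlN$), and until ($\ltlU$).
Eventually ($\ltlF$) and globally ($\ltlG$) are derived as usual.
The matrix is evaluated on words over $\Sigma^{k+l}$, where $a_{\pi_j}$ refers to the $j$th trace.
We call $l$ paths of $\tss$ \emph{witnesses} for $w\in(\Sigma^k)^\omega$ if $w$ together with their traces satisfies $\phi$.
Then $\tss\models\varphi$ means that every $k$-tuple of traces of $\tss$ has witnesses.

\begin{theorem}[\cite{VW94}]\label{thm:ltl}
From $\phi$ one can construct an NBA over $\Sigma^{k+l}$ with $2^{\mathcal{O}(|\phi|)}$ states that accepts exactly the words satisfying $\phi$.
\end{theorem}

\subsubsection{Quantified Propositional Temporal Logic (QPTL)}
QPTL adds to LTL propositional variables $x$ and quantifiers $\existsu x$ and $\forallu x$, which range over infinite sequences of truth values.
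It defines exactly the $\omega$-regular languages \cite{Sis83}.
All temporal operators look into the future.
Hence a formula without free propositional variables holds at position $i$ of $w$ iff $w[i,\infty]$ satisfies it.

\section{Strategy-based Verification}\label{sec:game}

We recall the setting of \cite{CFST19,BF22}, with $\varphi$ as in (\ref{eq:phi}).

\subsection{The Verification Game}

In the game $\game{\tss}{\varphi}$, the refuter $\refu$ (the $\forall$-player) builds $k$ paths of $\tss$, and the verifier $\veri$ (the $\exists$-player) builds $l$ paths.
In round $i=0,1,\ldots$, first $\refu$ and then $\veri$ chooses the $i$th state of each of its paths.
A strategy may depend on all earlier choices.
The verifier wins a play if the $k+l$ traces satisfy the matrix.
We write $\veri\vdash\game{\tss}{\varphi}$ if $\veri$ has a strategy that wins every play.\footnote{In \cite{BF22}, this game is presented as a parity game whose nodes also record the state of a deterministic automaton for the winning condition. That state is a function of the earlier choices, so both presentations have the same strategies and the same winner.}

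\subsection{Prophecies and Prophecy Variables}

\begin{definition}
A \emph{prophecy} is a QPTL formula over the atoms $a_{\pi_j}$ with $a\in\ap$ and $j\le k$, without free propositional variables.
Let $\Xi=\{\xi_1,\ldots,\xi_n\}$ be prophecies and let $P=\{p_1,\ldots,p_n\}$ be fresh propositions, the \emph{prophecy variables}.
The system $\tss^P$ has states $S\times 2^P$, initial states $S_0\times 2^P$, a transition from $(s,A)$ to $(s',A')$ whenever $(s,s')\in\varrho$, and label $L(s)\cup A$ at $(s,A)$.
The property $\varphi^{P,\Xi}$ has the quantifier prefix of $\varphi$ and the matrix
\begin{align}\label{eq:matrix}
  \Big[\ltlG\bigwedge_{j=1}^n\big((p_j)_{\pi_1}\leftrightarrow\xi_j\big)\Big]\to\phi .
\end{align}
\end{definition}

In round $i$ of $\pgame$, the refuter thus announces a set $A_i\subseteq P$ on its first path, and loses if an announcement is ever wrong.
The prophecy variables on all other paths are irrelevant.
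We let $\veri$ set them to false and describe its moves by states of $\tss$.

\section{Completeness}\label{sec:comp}

Our goal is the following statement, which is Theorem~4 of~\cite{BF22}.

\begin{theorem}\label{thm:main}
For every finite-state transition system $\tss$ and every $\forall^*\exists^*$ HyperLTL property $\varphi$ with $\tss\models\varphi$, there is a finite set $\Xi$ of QPTL prophecies, with fresh variables $P$, such that $\veri\vdash\pgame$.
\end{theorem}

Such a set $\Xi$ is called \emph{complete}.
As in \cite{BF22}, our construction of $\Xi$ is effective and does not depend on whether $\tss\models\varphi$.
This gives an equivalence.

\begin{corollary}
From $\tss$ and $\varphi$ one can compute a finite set $\Xi$ of prophecies such that $\tss\models\varphi$ iff $\veri\vdash\pgame$.
\end{corollary}
\begin{proof}
Take the set constructed for Theorem~\ref{thm:main}, which gives one direction.
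For the other, let $\refu$ play any $k$ paths of $\tss$ with truthful announcements.
The premise of (\ref{eq:matrix}) holds, so a winning strategy answers with witnesses.
\end{proof}

\begin{remark}
The proof uses $\phi$ only through an NBA.
It therefore applies to every $\omega$-regular matrix, and in particular covers the extension to HyperQPTL noted in \cite{BF22}.
\end{remark}

If $k=0$, we take $\Xi=\emptyset$, and $\veri$ plays fixed witnesses.
From now on, let $k\ge 1$.

\section{Completeness for $\omega$-regular Matrix}\label{sec:proof}

\subsection{Prophecy Construction}

Let $\aut^\phi=(Q,Q_0,\delta,F^\phi)$ be an NBA for $\phi$ (Theorem~\ref{thm:ltl}).
Its product with $l$ copies of $\tss$ is the NBA $\autB=(C,C_0,\Delta,F)$ over $\Sigma^k$ with
\begin{align*}
  C\coloneqq S^l\times Q,\quad C_0\coloneqq S_0^l\times Q_0,\quad F\coloneqq S^l\times F^\phi,
\end{align*}
where $(s'_1,\ldots,s'_l,q')\in\Delta((s_1,\ldots,s_l,q),\sigma)$ iff $(s_j,s'_j)\in\varrho$ for all $j$ and $q'\in\delta(q,(\sigma,L(s_1),\ldots,L(s_l)))$.
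A run of $\autB$ on $w$ from $C_0$ consists of $l$ paths of $\tss$ and a run of $\aut^\phi$ on $w$ and their traces.
So $\autB$ accepts $w$ iff $w$ has witnesses, and the paths in any accepting run from $C_0$ are witnesses.

The \emph{distance} of $c\in C$ on $w\in(\Sigma^k)^\omega$ is
\begin{align*}
  d(c,w)\coloneqq\min\{\,j\mid{}& r(j)\in F\text{ for some accepting}\\
  &\text{run $r$ of $\autB$ from $c$ on $w$}\,\},
\end{align*}
where $\min\emptyset=\infty$.
It is finite iff there is an accepting run from $c$ on $w$.
We use one prophecy for each pair $c,c'\in C$, with the language
\begin{align*}
  \proph_{c,c'}\coloneqq\{\,w\in(\Sigma^k)^\omega\mid d(c,w)\le d(c',w)\,\}.
\end{align*}

\subsection{On $\omega$-Regularity}

\begin{lemma}\label{lem:qptl}
Each $\proph_{c,c'}$ is defined by a QPTL formula $\xi_{c,c'}$.
\end{lemma}
\begin{proof}
Encode $C$ in binary, and let $X$ and $Y$ be disjoint tuples of propositional variables that each hold one code.
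The conditions $X=e$ (for $e\in C$), $X\in F$, and ``the current letter is $\sigma$'' (written $\sigma$) are propositional formulas.
The formula
\begin{align*}
  \run_c(X)\coloneqq{}&(X=c)\land\ltlG\ltlF(X\in F)\land{}\\
  &\ltlG\bigvee_{\substack{e\in C,\ \sigma\in\Sigma^k\\ e'\in\Delta(e,\sigma)}}\big((X=e)\land\sigma\land\ltlN(X=e')\big)
\end{align*}
says that $X$ is an accepting run from $c$.
Let $\xi_{c,c'}$ be
\begin{align*}
  \forallu Y.\Big(&\run_{c'}(Y)\to{}\\
  &\ \existsu X.\big(\run_c(X)\land[(Y\notin F)\ltlU(X\in F)]\big)\Big).
\end{align*}
The until formula holds iff the first visit of $X$ to $F$ is no later than that of $Y$.
So $w$ satisfies $\xi_{c,c'}$ iff, for every accepting run from $c'$ on $w$, the time of its first visit to $F$ is at least $d(c,w)$.
This says $d(c,w)\le d(c',w)$, also when there is no such run.
\end{proof}

\subsection{Correctness Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
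Let $\Xi\coloneqq\{\xi_{c,c'}\mid c,c'\in C\}$, with variables $p_{c,c'}$.
In a play, let $w\in(\Sigma^k)^\omega$ be the traces of $\refu$ without the prophecy variables, and let $A_0,A_1,\ldots$ be the announcements.

\emph{Strategy.}
The verifier builds a run $c_0c_1\cdots$ of $\autB$ on $w$.
Its options in round $i$ are the states in $T_i$, where
\begin{align*}
  T_0\coloneqq C_0,\qquad T_{i+1}\coloneqq\Delta(c_i,w(i)).
\end{align*}
These sets are nonempty (if $S_0=\emptyset$, there is no play).
It picks some $c_i\in T_i$ with $p_{c_i,c}\in A_i$ for all $c\in T_i$, or any $c_i\in T_i$ if there is none.
It then plays the $S^l$-component of $c_i$.
This move is legal and depends only on choices made so far.

\emph{The strategy wins.}
Consider a play that follows the strategy.
If the premise of (\ref{eq:matrix}) fails, $\veri$ wins.
Otherwise, by Lemma~\ref{lem:qptl}, $p_{c,c'}\in A_i$ iff $d(c,w[i,\infty])\le d(c',w[i,\infty])$.
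The strategy therefore picks a closest option in every round:
\begin{align*}
  d_i\coloneqq d(c_i,w[i,\infty])=\min_{c\in T_i}d(c,w[i,\infty]).
\end{align*}
As $\tss\models\varphi$, the automaton $\autB$ accepts $w$, so $d_0<\infty$.

Suppose $d_i<\infty$, and take an accepting run $r$ from $c_i$ on $w[i,\infty]$ with $r(d_i)\in F$.
Then $r(1)\in T_{i+1}$, and so
\begin{align}\label{eq:key}
  d_{i+1}\le d\big(r(1),w[i+1,\infty]\big).
\end{align}
The tail $r[1,\infty]$ is an accepting run from $r(1)$ on $w[i+1,\infty]$.
It shows that the right-hand side is finite, and at most $d_i-1$ if $d_i>0$.

By induction, all $d_i$ are finite, and each positive $d_i$ is followed by a smaller value.
Hence $d_i=0$, and thus $c_i\in F$, for infinitely many $i$.
The run $c_0c_1\cdots$ is accepting and starts in $C_0$.
So the paths played by $\veri$ are witnesses for $w$, and $\phi$ holds.
\end{proof}

\subsection{On the Number of Prophecies}

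Let $N\coloneqq|C|\le|S|^l\cdot 2^{\mathcal{O}(|\phi|)}$.
The proof uses $N^2$ prophecies, each of length polynomial in $N$ and $|\Sigma|^k$.
The prophecies of \cite{BF22} are indexed by the states of a deterministic automaton for $\phi$, of which there can be doubly exponentially many \cite{KR10}.
As in \cite{BF22}, a binary encoding lowers the count.

\begin{proposition}
If $\tss\models\varphi$, there is a complete set of at most $N\lceil\log_2N\rceil$ prophecies.
\end{proposition}
\begin{proof}
Let the rank of $c$ on $w$ be the number of states $c'$ with $d(c',w)<d(c,w)$.
Ranks lie in $\{0,\ldots,N-1\}$ and order $C$ exactly as distances do.
The rank of $c$ counts the $c'$ for which $\xi_{c,c'}$ fails, so each of its bits is a boolean combination of these formulas.
Take the bits of all ranks as prophecies.
The verifier reads the comparisons off the announced ranks and plays as before.
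\end{proof}

For a fixed property with $l=1$, this is the $\mathcal{O}(|S|\log|S|)$ bound of \cite{BF22}.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with Earlier Proofs}

\subsubsection{One Acceptance Condition}
To get beyond deterministic B\"uchi automata, \cite{BF22} introduces a second measure (the last visit to a rejecting set), prophecies with two cases, and an initial commitment to a Rabin pair.
In an NBA, the choice of a pair and of the moment after which its rejecting set is avoided are ordinary nondeterministic moves.
The distance resolves them like any other move, so this part of the proof disappears.

\subsubsection{One Induction}
Already for deterministic B\"uchi automata, \cite[App.~D]{BF22} needs two lemmas and an induction to show that some move is recommended in every round.
It then introduces a ranking function and proves that the recommendations decrease it.
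Our prophecies are, by definition, the order of the ranking function, and (\ref{eq:key}) replaces all of these steps.
As they do not refer to a predecessor state, the first round and multiple initial states need no separate treatment.

\subsubsection{No Canonical Witness}
A proof by uniformization has to single out one witness by a formula, and then split this formula into a finite memory of the past and queries about the future.
Our strategy breaks ties arbitrarily, and our prophecies speak only of the future to begin with.

\subsection{Limitations}

We simplify the proof and the description of the prophecies.
Solving $\pgame$ as a parity game still requires a deterministic automaton for (\ref{eq:matrix}), and we claim no faster model checking algorithm.
The more general settings of \cite{WZ25,KWZ26} are not treated here.

\section{Conclusion}

Strategy-based verification of $\forall^*\exists^*$ hyperproperties becomes complete once the $\forall$-player announces how the states of one B\"uchi automaton are ordered by their distance to acceptance.
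This order has a direct definition in QPTL, and the $\exists$-player wins by always choosing a minimal option.

\end{document}
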